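\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Ham}{\mathcal{H}}

\begin{document}

\title{Hamiltonicity saturation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hamiltonicity saturation game, two players called Maxi and Mini alternately add edges to an initially empty graph on $n$ vertices, and neither of them may create a Hamilton cycle. When no legal edge is left, the number of edges is the score. Maxi aims for a large score and Mini for a small one. For large $n$, extremal results only confine the score to the range between $3n/2$ and $\binom{n-1}{2}+1$. Hefetz, Krivelevich, Naor, and Stojakovi\'c conjectured that it is quadratic in $n$.

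We show that Maxi is at most three moves away from the best outcome that the rules permit. If she may insert three additional edges once in the whole game, then the score is exactly $\binom{n-1}{2}+1$ for every $n\ge 3$. We also prove that the score has this value in the biased game where Maxi may insert two edges per turn. The conjecture itself, which grants no additional edges, remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal{P}$ be a monotone increasing graph property. A graph is \emph{$\mathcal{P}$-saturated} if it does not have $\mathcal{P}$ but acquires it whenever a missing edge is added. The largest and the smallest number of edges of such a graph on $n$ vertices are the Tur\'an number $ex(n,\mathcal{P})$ and the saturation number $sat(n,\mathcal{P})$.

In the \emph{saturation game} for $\mathcal{P}$, a saturated graph is built by two opponents. Starting from the empty graph on $n$ vertices, Maxi and Mini alternately insert an edge, where an edge is \emph{legal} if the graph still does not have $\mathcal{P}$ afterwards. Maxi tries to make the final graph $G_{end}$ dense and Mini tries to make it sparse. The number of edges of $G_{end}$ under optimal play is the \emph{score} $s(n,\mathcal{P})$, and
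\[sat(n,\mathcal{P})\le s(n,\mathcal{P})\le ex(n,\mathcal{P}).\]
Our results are valid for either choice of the first player.

The oldest game of this kind is the triangle-free game of F\"uredi, Reimer, and Seress \cite{furedi}. Its score is $\Omega(n(\log n)^2/\log\log n)$ by a recent result of Pra\l at and Verstra\"ete \cite{pralat}, and at most $(26/121+o(1))n^2$ by a result of Bir\'o, Horn, and Wildstrom \cite{biro}. More is known about properties whose saturated graphs have a simple description. Carraher, Kinnersley, Reiniger, and West \cite{carraher} solved the connectivity game. Hefetz, Krivelevich, Naor, and Stojakovi\'c \cite{hefetz} treated higher connectivity, matchings, and colorability, and Keusch \cite{keusch} determined the number of missing edges in the colorability game up to a constant factor.

This paper is about the property
\[\Ham=\text{``containing a Hamilton cycle''},\]
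for which no such description is available. Ore \cite{ore} proved that
\begin{equation}\label{eq:ore}
ex(n,\Ham)=\binom{n-1}{2}+1\qquad\text{for all } n\ge 3,
\end{equation}
and this value is attained by a clique on $n-1$ vertices with one pendant edge. In contrast, $sat(n,\Ham)=\lceil 3n/2\rceil$ for large $n$ (see \cite{bondy,clark}). The following conjecture was posed in \cite{hefetz} and is singled out again in \cite{keusch}.

\begin{conjecture}[Conjecture~5.1 in \cite{hefetz}]\label{conj}
$s(n,\Ham)=\Theta(n^2)$.
\end{conjecture}

To our knowledge, not even a superlinear lower bound is known. The closest earlier result is due to Lee and Riet \cite{lee}. They studied the game in which long paths are forbidden, in a variant where Maxi may skip turns. In their strategy, whenever Mini connects two components, Maxi closes a spanning cycle of the new component. Two such components can never be connected in our game if some further vertex is adjacent to all other vertices. However, Mini can keep Maxi busy closing cycles, so this approach needs about $n$ additional edges to build the vertex of full degree.

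Our main result is that three additional edges suffice, and that they give much more than a quadratic score. Let $s_j(n,\Ham)$ be the score of the game in which Maxi, in one single turn of her choice, may insert up to $j$ legal edges in addition to her regular one. Thus $s_0(n,\Ham)=s(n,\Ham)$.

\begin{theorem}\label{thm:three}
Let $n\ge 3$. Then
\[s_3(n,\Ham)=ex(n,\Ham)=\binom{n-1}{2}+1.\]
\end{theorem}

We stress that Theorem~\ref{thm:three} falls short of Conjecture~\ref{conj}: we could not remove the three edges, and we obtain no new bound on $s(n,\Ham)$ itself. The theorem does show that any strategy of Mini which saves even a single edge relies on Maxi not gaining three moves at one particular moment.

The same ideas determine the score when the advantage is spread over the game. Let $s^{(p)}(n,\Ham)$ be the score of the biased game in which Maxi inserts at least one and at most $p$ legal edges in each turn, while Mini inserts one.

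\begin{theorem}\label{thm:biased}
Let $n\ge 3$ and $p\ge 2$. Then $s^{(p)}(n,\Ham)=\binom{n-1}{2}+1$.
\end{theorem}

In both proofs, Maxi arranges that some vertex has degree one and that every further edge at this vertex would create a Hamilton cycle. The difficulty is speed. Mini can eliminate all vertices of degree at most one within about $n$ moves, so Maxi has roughly one edge per vertex to make the rest of the graph rich in Hamilton paths. She saves edges in two ways. When Mini attaches a vertex of small degree to the existing structure, Maxi uses that edge as a chord for a rotation in the sense of P\'osa \cite{posa}. When Mini connects two vertices of degree one, Maxi leaves both with degree two and relies on the two directions around a long cycle. All such pairs share the same cycle, so it has to be closed only once.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:wings} provides the paths from which Maxi assembles her structure. We prove Theorem~\ref{thm:three} in Section~\ref{sec:three} and Theorem~\ref{thm:biased} in Section~\ref{sec:biased}. Open questions are collected in Section~\ref{sec:concluding}.

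\section{Preliminaries}\label{sec:prelim}

Let $V$ be the set of $n\ge 3$ vertices and let $G$ be the current graph of the game. We write a path as the sequence of its vertices, allow it to consist of a single vertex, and identify it with its vertex set where convenient. A \emph{Hamilton path of a set} $A\subseteq V$ is a Hamilton path of $G[A]$.

We call $G$ \emph{locked} if it has a vertex $b$ of degree one such that every missing edge at $b$ would create a Hamilton cycle. Once the graph is locked, the outcome no longer depends on the players.

\begin{lemma}\label{lem:locked}
If the graph is locked at some point of the game, then $G_{end}$ has $\binom{n-1}{2}+1$ edges.
\end{lemma}

\begin{proof}
All missing edges at $b$ stay illegal, so $b$ keeps degree one. Therefore every edge inside $V\setminus\{b\}$ stays legal until it is played.
\end{proof}

Let $r\in X\subseteq V$. The pair $(X,r)$ is \emph{rooted} if for every $u\in X\setminus\{r\}$, the set $X$ has a Hamilton path from $r$ to $u$. Two edges suffice to add a vertex to a rooted pair, and only one of them is prescribed.

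\begin{lemma}\label{lem:extend}
Let $(X,r)$ be rooted and let $z\notin X$ be adjacent to $r$ and to some $v\in X\setminus\{r\}$. Then $(X\cup\{z\},z)$ is rooted.
\end{lemma}

\begin{proof}
To reach $u\in X\setminus\{r\}$, go from $z$ to $r$ and follow a Hamilton path of $X$ to $u$. To reach $r$, go from $z$ to $v$ and follow a Hamilton path of $X$ to $r$.
\end{proof}

At the beginning of the game Maxi fixes a vertex $h$, the \emph{hub}. The neighbors of $h$ are called \emph{good}. A path $p_1\ldots p_k$ in $G-h$ \emph{leads to the hub} if its vertex set has a Hamilton path that starts at $p_1$ and ends at a good vertex. In particular, this holds if $p_k$ is good. We frequently use the following observation:
\begin{equation}\label{eq:final}
\text{if $p_i\ldots p_k$ leads to the hub for some $i$, then so does $p_1\ldots p_k$.}
\end{equation}
A set $A\subseteq V\setminus\{h\}$ is \emph{closed} if every vertex of $A$ starts a Hamilton path of $A$ that ends at a good vertex. The empty set counts as closed. If $A$ is closed, then $(A\cup\{h\},h)$ is rooted.

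Finally, let $(X,r)$ be rooted with $h\in X$. We define its \emph{gates} as follows. If $r\ne h$, the only gate is $r$. If $r=h$ and $|X|\ge 2$, every vertex of $X\setminus\{h\}$ is a gate. If $X=\{h\}$, the only gate is $h$. In all three cases, a gate $g$ satisfies $r\in\{g,h\}$, and $X$ has a Hamilton path from $h$ to $g$.

Being rooted, being closed, and leading to the hub are all preserved when edges are added.

\section{Wings and Segments}\label{sec:wings}

Maxi works with two kinds of paths. The first kind carries a vertex of degree one. A \emph{wing} is a path $x_0x_1\ldots x_m$ in $G-h$ with $m\ge 1$ such that for every $1\le i\le m$,
\[x_i\text{ is good or is adjacent to some }x_j\text{ with }1\le j\le i-2.\]
We call $x_0$ the \emph{tip} and $x_m$ the \emph{last vertex} of the wing. By definition, $x_1$ is good, and so is $x_2$ if $m\ge 2$.

\begin{lemma}\label{lem:wing}
Let $x_0\ldots x_m$ be a wing. Then $x_0\ldots x_i$ leads to the hub for every $1\le i\le m$.
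\end{lemma}

\begin{proof}
Let $j\ge 1$ be minimal such that $\{x_0,\ldots,x_i\}$ has a Hamilton path which begins with $x_0\ldots x_{j-1}$ and ends at $x_j$. This is well defined because $j=i$ qualifies. Suppose that $x_j$ is not good. Then it has a neighbor $x_l$ with $1\le l\le j-2$. We replace the edge $\{x_l,x_{l+1}\}$ of the path by $\{x_l,x_j\}$. The new Hamilton path begins with $x_0\ldots x_l$ and ends at $x_{l+1}$, contradicting the choice of $j$.
\end{proof}

The second kind of path is a part of the long cycle that Maxi closes at the end. A \emph{segment} is a path $p_1\ldots p_k$ in $G-h$ with the following two properties.
\begin{enumerate}[(a)]
\item Both $p_1\ldots p_k$ and $p_k\ldots p_1$ lead to the hub.
\item For every $1<i<k$, at least one of $p_1\ldots p_{i-1}$ and $p_k\ldots p_{i+1}$ leads to the hub.
\end{enumerate}
The reverse of a segment is a segment, and every path of good vertices is a segment.

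\begin{lemma}\label{lem:segments}
The following paths are segments:
\begin{enumerate}[(i)]
\item a wing $x_0\ldots x_m$ whose tip is good or is adjacent to some $x_j$ with $j\ge 2$;
\item the path $x_m\ldots x_0y_0\ldots y_\ell$, where $x_0\ldots x_m$ and $y_0\ldots y_\ell$ are disjoint wings with adjacent tips;
\item the path $p_1\ldots p_kq_1\ldots q_\ell$, where $p_1\ldots p_k$ and $q_1\ldots q_\ell$ are disjoint segments and $p_k$ is adjacent to $q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The wing leads to the hub by Lemma~\ref{lem:wing}. If $x_0$ is good, so does its reverse. Otherwise, $x_m\ldots x_jx_0\ldots x_{j-1}$ is a path with the same vertex set and the same first vertex as the reverse, and it leads to the hub by Lemma~\ref{lem:wing} and \eqref{eq:final}. This gives (a). At a vertex $x_i$ with $2\le i<m$, property (b) holds because $x_0\ldots x_{i-1}$ leads to the hub. It is required at $x_1$ only if $m\ge 2$, and then $x_m\ldots x_2$ ends at a good vertex.

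(ii) Property (a) follows from Lemma~\ref{lem:wing} and \eqref{eq:final}. By symmetry, it suffices to check (b) at the vertices $x_i$ with $0\le i<m$. For $i\le 1$, the path $x_m\ldots x_{i+1}$ ends at a good vertex. For $i\ge 2$, the path $y_\ell\ldots y_0x_0\ldots x_{i-1}$ leads to the hub by Lemma~\ref{lem:wing} and \eqref{eq:final}.

(iii) Property (a) follows from \eqref{eq:final}. By symmetry, it suffices to check (b) at the vertices $p_i$ with $1<i\le k$. For $i<k$, it is inherited from the first segment, again by \eqref{eq:final}. For $i=k$, the path $q_\ell\ldots q_1$ leads to the hub.
\end{proof}

One edge turns a segment into a closed set. With two edges, Maxi can close it and dispose of a wing at the same time.

\begin{lemma}\label{lem:closing}
Let $P=p_1\ldots p_k$ be a segment.
\begin{enumerate}[(i)]
\item If $k=1$ or $p_1$ is adjacent to $p_k$, then $P$ is closed.
\item Suppose that $k=1$ or that $p_k\ldots p_2$ leads to the hub. If $W=x_0\ldots x_m$ is a wing disjoint from $P$, and $\{x_0,p_1\}$ and $\{x_m,p_k\}$ are edges, then $P\cup W$ is closed.
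\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two ends are covered by (a). For $1<i<k$, one of the paths $p_i\ldots p_kp_1\ldots p_{i-1}$ and $p_i\ldots p_1p_k\ldots p_{i+1}$ leads to the hub by (b) and \eqref{eq:final}.

(ii) Consider the cycle $p_1\ldots p_kx_m\ldots x_0$. For each of its vertices, we show that the walk around the cycle which starts there leads to the hub in one of the two directions. For $p_i$ with $1<i<k$, this follows from (b) as in (i). For the other vertices we use the following paths.
\begin{center}
\begin{tabular}{lll}
first vertex & path & final part that leads to the hub\\ \hline
$p_k$ & $p_k\ldots p_1x_0\ldots x_m$ & $x_0\ldots x_m$\\
$p_1$ (if $k\ge 2$) & $p_1x_0\ldots x_mp_k\ldots p_2$ & $p_k\ldots p_2$\\
$x_0$ & $x_0p_1\ldots p_kx_m\ldots x_1$ & $x_1$\\
$x_1$ (if $m=1$) & $x_1x_0p_1\ldots p_k$ & $p_1\ldots p_k$\\
$x_1$ (if $m\ge 2$) & $x_1x_0p_1\ldots p_kx_m\ldots x_2$ & $x_2$\\
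$x_i$ (for $i\ge 2$) & $x_i\ldots x_mp_k\ldots p_1x_0\ldots x_{i-1}$ & $x_0\ldots x_{i-1}$
\end{tabular}
\end{center}
In each row the claim follows from \eqref{eq:final}.
\end{proof}

The last lemma of this section describes what a wing gains from an edge to a gate. Part (i) produces the locked graph in both theorems. Parts (ii) and (iii) are needed only for the biased game.

\begin{lemma}\label{lem:attach}
Let $(X,r)$ be rooted with $h\in X$, and let $W=x_0\ldots x_m$ be a wing disjoint from $X$ whose last vertex is adjacent to a gate $g$. Put $Y:=X\cup W$ and $x_{m+1}:=g$.
\begin{enumerate}[(i)]
\item For every $u\in Y\setminus\{x_0,x_1\}$, the set $Y$ has a Hamilton path from $x_0$ to $u$.
\item If $x_0$ is good, then $(Y,x_0)$ is rooted.
\item If $W'=y_0\ldots y_\ell$ is a wing disjoint from $Y$ whose tip is adjacent to $x_0$ and $x_2$, then $(Y\cup W',y_\ell)$ is rooted.
\end{enumerate}
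\end{lemma}

\begin{proof}
Let $R$ be a Hamilton path of $X$ from $h$ to $g$.

(i) Let $u=x_i$ with $2\le i\le m+1$. By Lemma~\ref{lem:wing}, we can traverse $\{x_0,\ldots,x_{i-1}\}$ from $x_0$ to a good vertex. We continue along $R$ to $g=x_{m+1}$, and then backwards along the wing to $x_i$. For $u=h$, we follow $x_0\ldots x_m$ and then $R$ in reverse. Finally, let $u\in X\setminus\{g,h\}$, so that $u\ne r$. The set $W$ has a Hamilton path from $x_0$ to a neighbor of $g$ and one from $x_0$ to a neighbor of $h$. As $r\in\{g,h\}$, one of them can be continued by a Hamilton path of $X$ from $r$ to $u$.

For the other two parts, let $S$ be the path that follows $R$ and then the wing backwards to $x_2$. It is a Hamilton path of $Y\setminus\{x_0,x_1\}$ from $h$ to $x_2$. We write $S^{-1}$ for its reverse.

(ii) By (i), only the vertex $x_1$ remains, and it is reached by $x_0\,S\,x_1$.

(iii) We first show that $(Y\cup\{y_0,y_1\},y_1)$ is rooted. A vertex $u\in Y\setminus\{x_0,x_1\}$ is reached by $y_1y_0$ followed by the path from (i). Since $x_1$ and $y_1$ are good, the vertices $y_0$, $x_1$, and $x_0$ are reached by
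\[y_1\,S\,x_1x_0y_0,\qquad y_1\,S\,y_0x_0x_1,\qquad\text{and}\qquad y_1y_0\,S^{-1}\,x_1x_0.\]
Now we add $y_2,\ldots,y_\ell$ one at a time by Lemma~\ref{lem:extend}. This is possible because each of them is adjacent to its predecessor and, by the definition of a wing, to $h$ or to an earlier vertex of $W'$.
\end{proof}

\section{Three Additional Edges}\label{sec:three}

Theorem~\ref{thm:three} is a consequence of the following statement about the ordinary game.

\begin{lemma}\label{lem:main}
Let $n\ge 3$. In the Hamiltonicity saturation game without additional edges, Maxi has a strategy such that at some point, the current graph can be extended to a locked graph by at most three edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The upper bound is \eqref{eq:ore}. For the lower bound, Maxi follows Lemma~\ref{lem:main} up to the moment described there. Either she has just inserted her regular edge or it is her turn, so she can add the missing edges before Mini moves again. They are legal because a locked graph has a vertex of degree one. Lemma~\ref{lem:locked} completes the proof.
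\end{proof}

We now describe the strategy behind Lemma~\ref{lem:main}. Maxi maintains a partition of $V\setminus\{h\}$ into the \emph{front} $P$, the \emph{tail} $Z$, and several \emph{open pieces}. She also maintains a vertex $r$, where $r=h$ if $Z$ is empty and $r\in Z$ otherwise. After each of her turns, the following invariants hold.

\begin{enumerate}
\item[(I1)] The front is empty or is a segment $p_1\ldots p_k$.
\item[(I2)] Let $P\subseteq A\subseteq V\setminus(Z\cup\{h\})$. In every supergraph of $G$ in which $A$ is closed, the pair $(A\cup Z\cup\{h\},r)$ is rooted.
\item[(I3)] Every open piece is an isolated vertex or a wing whose tip has degree one.
\item[(I4)] If the front has at least two vertices, then $p_k\ldots p_2$ leads to the hub.
\end{enumerate}

Invariant (I2) says that the tail will work as soon as the front is closed, no matter how the front grows in the meantime. It holds automatically if the tail is empty, and it remains true when the front is enlarged.

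We regard every open piece as a path $x_0\ldots x_m$, with $m=0$ for an isolated vertex. Its first vertex $x_0$ is called \emph{exposed}. All vertices that are not exposed, including $h$, are called \emph{inner}. The position is \emph{final} if there is exactly one open piece, or if there are exactly two and both are wings.

If Maxi starts, her first edge is arbitrary. Whoever plays the first edge of the game, Maxi names it $\{h,p_1\}$. The front is the single vertex $p_1$, the tail is empty, and the other $n-2$ vertices are open pieces. Then (I1)--(I4) hold.

Suppose that the position is not final and that Mini inserts the edge $\{u,v\}$. If $u$ and $v$ are both inner, the invariants still hold. Otherwise, after exchanging $u$ and $v$ if necessary, one of the following rules applies. An edge required by a rule is only played if it is not yet present.

\begin{enumerate}
\item[(S1)] The vertex $u$ was isolated and $v$ was exposed. Maxi plays $\{v,h\}$. The vertex $u$, followed by the piece of $v$, forms a new open piece.
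\item[(S2)] The vertex $u$ was exposed and $v$ is an inner vertex of another open piece $y_0\ldots y_\ell$. Maxi plays $\{u,y_\ell\}$ if $v\ne y_\ell$, and $\{u,h\}$ otherwise. The path $y_0\ldots y_\ell$, followed by the piece of $u$, forms a new open piece.
\item[(S3)] The vertex $u$ was exposed and $v\in P\cup Z$. Maxi plays $\{u,r\}$ if $v\ne r$, and $\{u,h\}$ otherwise. The piece of $u$ is added to the tail, and its last vertex becomes the new $r$.
\item[(S4)] The vertices $u$ and $v$ were the tips of two wings, or $u$ was exposed and $v$ is the hub or lies in the piece of $u$. Let $Q$ be the path formed by the piece or the two pieces involved. If the front is not empty, Maxi connects $p_k$ to an end of $Q$ and appends $Q$ to the front. Otherwise $Q$ becomes the front, and if it has at least two vertices, Maxi plays $\{p_2,h\}$.
\end{enumerate}

Maxi is not allowed to skip a turn. If she has not inserted an edge so far and the position is not final, she uses the first applicable one of three waiting rules.

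\begin{enumerate}
\item[(W1)] If two inner vertices are not adjacent, she connects them.
\item[(W2)] If some open piece is a wing $x_0\ldots x_m$, she plays $\{x_0,h\}$. The new front is $P\cup Z\cup\{x_1,\ldots,x_m\}$ in any order, the new tail is $\{x_0\}$, and $r:=x_0$.
\item[(W3)] She connects an isolated vertex $z$ to some $x\in P\cup Z$. The path $zx$ becomes an open piece, the new front is $(P\cup Z)\setminus\{x\}$ in any order, and the new tail is empty.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first check that every rule restores the invariants. Open pieces that are not involved in a rule keep property (I3), because none of the new edges meets their exposed vertices.

After (S1), the new piece is a wing. Indeed, $v$ is now good, and every later vertex keeps its edge to the hub or to an earlier vertex. Its tip $u$ has degree one.

After (S2), the vertex $u$ is adjacent to its predecessor $y_\ell$. Moreover, it is good or adjacent to some $y_j$ with $1\le j\le \ell-1$. The vertices that follow $u$ keep their edges, so the new piece is a wing. Its tip $y_0$ still has degree one.

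For (S3), let $A$ be a closed set as in (I2) that avoids the new tail. The pair $(A\cup Z\cup\{h\},r)$ is rooted for the old $Z$ and $r$. The vertex $u$ is adjacent to $r$ and to a second vertex of $P\cup Z\cup\{h\}$. Every later vertex of its piece is adjacent to its predecessor, and also to $h$ or to an earlier vertex of the piece. Repeated application of Lemma~\ref{lem:extend} gives (I2) for the new tail.

In (S4), the path $Q$ is a single good vertex or one of the paths in Lemma~\ref{lem:segments}(i) and (ii). Hence it is a segment, and Lemma~\ref{lem:segments}(iii) gives (I1). If the old front was empty, (I4) holds because $p_2$ is good. If it was a single vertex, (I4) is property (a) of $Q$. Otherwise (I4) is inherited from the old front by \eqref{eq:final}.

Rule (W1) changes nothing. When (W2) or (W3) is used, the inner vertices form a clique that contains $h$. So the new front is empty or a path of good vertices, which gives (I1) and (I4). In (W2), invariant (I2) follows from Lemma~\ref{lem:extend}, since $x_0$ is adjacent to $h$ and to the front vertex $x_1$. In (W3), all open pieces are isolated vertices, and $P\cup Z$ is not empty because the graph has an edge. Thus $z$ and $x$ exist, and $zx$ is a wing whose tip has degree one.

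Next we show that a final position is reached. Consider a position that is not final and has at least two open pieces. Mini's move and Maxi's answer by (S1)--(S4) reduce the number of open pieces by at most one, unless Mini connects two tips. In that case the number drops by two, but there was a third piece because the position was not final. A waiting rule is used only if at least two pieces are open, and it removes at most one. Hence some piece is always open. Its exposed vertex has degree at most one, so all of Maxi's edges are legal. In particular, the game cannot end before a final position is reached: a missing edge required by (S1)--(S4) is legal, and in a position that is not final the waiting rules provide a legal edge. As the game is finite, a final position occurs.

It remains to lock the graph in a final position. We choose one open piece $W$ and add at most two edges, neither meeting $W$, such that the set $A:=V\setminus(Z\cup W\cup\{h\})$ becomes closed.

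If $W$ is the only open piece, then $A=P$, and at most one edge is needed by Lemma~\ref{lem:closing}(i). Otherwise there is a second piece $W'$, which is a wing, and $A=P\cup W'$. If the front is not empty, we connect the tip of $W'$ to $p_1$ and its last vertex to $p_k$. Then $A$ is closed by (I4) and Lemma~\ref{lem:closing}(ii). If the front is empty, we connect the tip of $W'$ to the hub and to the last vertex of $W'$. Then $A$ is closed by Lemma~\ref{lem:segments}(i) and Lemma~\ref{lem:closing}(i).

By (I2), the pair $(V\setminus W,r)$ is now rooted. If $W$ is an isolated vertex $b$, we add the edge $\{b,r\}$. Every further edge $\{b,u\}$ would complete a Hamilton path of $V\setminus\{b\}$ from $r$ to $u$ to a Hamilton cycle. If $W=x_0\ldots x_m$ is a wing, we connect $x_m$ to a gate. By Lemma~\ref{lem:attach}(i), there is then a Hamilton path of $V$ from $x_0$ to every vertex that is not adjacent to $x_0$. In both cases the graph is locked, and we have added at most three edges.
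\end{proof}

\section{The Biased Game}\label{sec:biased}

Theorem~\ref{thm:biased} does not follow directly from Theorem~\ref{thm:three}, since the last turn of the previous strategy may consist of four edges. With two edges per turn, Maxi instead keeps the front closed at all times and keeps one wing attached to a gate. The point is that this wing is cheap to absorb when Mini destroys its tip, which leaves an edge for attaching the next one.

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
By \eqref{eq:ore} and Lemma~\ref{lem:locked}, it suffices to lock the graph using at most two edges per turn. Maxi starts as in Section~\ref{sec:three} and maintains (I1)--(I3). Invariant (I4) is replaced by the following two, where $X:=P\cup Z\cup\{h\}$.
\begin{enumerate}
\item[(J1)] If the front has at least two vertices, its ends are adjacent. Thus $P$ is closed by Lemma~\ref{lem:closing}(i), and $(X,r)$ is rooted by (I2).
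\item[(J2)] If there is an open wing, then one of them, the \emph{anchored} wing, has its last vertex adjacent to a gate of $(X,r)$.
\end{enumerate}
If the front is not empty, a gate of $(X,r)$ is either $r\in Z$ or, in case $Z=\emptyset$, a vertex of $P$. So it is also a gate of $(A\cup Z\cup\{h\},r)$ for every closed set $A$ as in (I2).

Maxi uses (S1)--(S3) without change. In the situation of (S4), she treats the segment $Q$ by the first applicable one of the following rules.
\begin{enumerate}
\item[(B1)] If the front is empty, then $Q$ becomes the front. If it has at least two vertices, Maxi connects its ends.
\item[(B2)] If $Q$ is a single good vertex, Maxi connects it to a gate. It is added to the tail and becomes the new $r$.
\item[(B3)] Suppose that $Q$ contains the anchored wing $x_0\ldots x_m$. If $Q$ consists of this wing alone, Maxi plays $\{x_0,h\}$, and the new $r$ is $x_0$. If $Q$ contains a second wing $y_0\ldots y_\ell$, she plays $\{y_0,x_2\}$, and the new $r$ is $y_\ell$. Here $x_2$ denotes the gate from (J2) if $m=1$. In both cases $Q$ is added to the tail.
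\item[(B4)] Otherwise, Maxi appends $Q$ to the front and connects the ends of the new front.
\end{enumerate}
Rules (B1) and (B4) restore (I1) and (J1), by Lemma~\ref{lem:segments}(iii) in the second case. In (B2), the new vertex is adjacent to $h$ and to a gate different from $h$, and one of these two is the old $r$. So (I2) follows from Lemma~\ref{lem:extend}. In (B3), it follows from Lemma~\ref{lem:attach}(ii) and (iii).

Only (B4) can take two edges. In that case $Q$ contains a wing but not the anchored one. The anchored wing is then still open, and its last vertex is still adjacent to a gate, so (J2) holds.

After any other rule, and also after a move of Mini between two inner vertices, Maxi has an edge to spare. If there is an open wing, she uses it, if necessary, to restore (J2). If the only open piece is an isolated vertex, she connects this vertex to $r$. Should she have inserted no edge at all while at least two pieces are open, she applies a waiting rule and then uses her second edge in the way just described. The waiting rules preserve (J1), because the fronts created by (W2) and (W3) are cliques.

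We claim that Mini cannot remove the last open piece in a position with at least two of them. She could only do so by connecting the tips $x_0$ and $y_0$ when exactly two pieces are open and both are wings. Let $x_0$ be the tip of the anchored wing. By Lemma~\ref{lem:attach}(i), there is a path from $x_0$ to $h$ through all vertices outside the other wing. By Lemma~\ref{lem:wing}, the other wing has a Hamilton path from $y_0$ to a good vertex. So the edge $\{x_0,y_0\}$ would create a Hamilton cycle, which proves the claim.

As in the proof of Lemma~\ref{lem:main}, it follows that all of Maxi's edges are legal and that the game continues until exactly one piece is open. Once Maxi has inserted the edges required in that turn, this piece is either an anchored wing or a single vertex whose only neighbor is $r$. In the first case the graph is locked by Lemma~\ref{lem:attach}(i), and in the second case it is locked because $(X,r)$ is rooted.
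\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We have shown that Maxi attains the Tur\'an number of the Hamilton cycle if she is given three additional edges, or if she may play two edges per turn. Conjecture~\ref{conj} asks what happens without any such advantage. The obstacle for our strategy is that the three edges cannot simply be played in advance. They involve the current ends of the front, the current vertex $r$, and the last open pieces, and Mini can change these with moves that Maxi has to answer. A proof of the conjecture along these lines would need either a way of storing a spare move that Mini cannot undo, or control of the game after the last vertex of degree one has disappeared.

It would already be interesting to know whether $s_1(n,\Ham)$ or $s_2(n,\Ham)$ is quadratic. In view of Theorem~\ref{thm:three}, it is also natural to ask whether the conjecture holds in the stronger form $s(n,\Ham)=\binom{n}{2}-O(n)$. In the opposite direction, we do not know whether there is a constant $q$ such that Mini can force a score of $o(n^2)$ when she may insert $q$ edges per turn.

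\end{document}
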